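\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def \O {\mathcal{O}}
\def \II {\mathcal{I}}
\def \BB {\mathcal{B}}
\def \CC {\mathbb{C}}
\def \PP {\mathbb{P}}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[A short proof of the Schmidt-Nochka Theorem]{A short proof of the Schmidt-Nochka Theorem for closed subschemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heier and Levin proved a Diophantine inequality for arbitrary weighted families of closed subschemes of a projective variety, generalizing inequalities of Schmidt and Nochka. We deduce their theorem, in full generality, directly from the classical Subspace Theorem for hyperplanes. A Riemann sum replaces the weighted family by $n+1$ sections of a line bundle. These sections define a finite map to $\PP^n$, and a basis of the resulting extension of function fields supplies the linear forms. No Chow weights, filtrations, initial ideals or Seshadri constants of intersections are needed. The qualitative form of the Evertse-Ferretti theorem is reproved along the way, and the argument applies equally in Nevanlinna theory.
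\end{abstract}


\maketitle

\section{Introduction}

Schmidt's Subspace Theorem limits how well rational points of projective space can approximate hyperplanes. Corvaja and Zannier \cite{CZ} extended it to hypersurfaces, and Evertse and Ferretti \cite{EF08} to hypersurface sections of any projective variety. Once the hypersurfaces are brought to a common degree, the qualitative part of the latter result reads as follows.

\begin{theorem}[Evertse-Ferretti \cite{EF08}]\label{EF}
Let $k$ be a number field, $S$ a finite set of places of $k$, and $L$ a very ample divisor on an $n$-dimensional projective variety $X$ over $k$. Suppose that for every $v\in S$ we are given nonzero sections $s_{0,v},\ldots,s_{n,v}\in H^0(X,L)$ with no common zero. Then for every $\delta>0$,
\begin{equation*}
\sum_{v\in S}\sum_{j=0}^n\lambda_{s_{j,v},v}(P)\leq (n+1+\delta)h_L(P)+O(1)
\end{equation*}
for all $P\in X(k)$ outside a proper Zariski closed subset of $X$.
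\end{theorem}

Using this theorem, Heier and Levin \cite{HL21} obtained an inequality for closed subschemes in general position, in which Seshadri constants take over the role of the degrees. From that inequality they in turn derived the following Schmidt-Nochka Theorem, which allows arbitrary weights and arbitrary position.

\begin{theorem}[Heier-Levin {\cite[Theorem 1.2]{HL23}}]\label{main}
Let $k$ be a number field, $S$ a finite set of places of $k$, and $A$ an ample Cartier divisor on an $n$-dimensional projective variety $X$ over $k$. For $v\in S$ and $1\leq i\leq q$, let $Y_{i,v}\subset X$ be a closed subscheme over $k$, carrying a real weight $c_{i,v}\geq 0$. Put
\begin{equation*}
\alpha_v(W)=\sum_{\substack{i\\ W\subset \Supp Y_{i,v}}}c_{i,v},\qquad
\Delta=\max_{\substack{v\in S\\ \emptyset\subsetneq W\subsetneq X}}\frac{\alpha_v(W)}{\codim W},
\end{equation*}
where $W$ runs over closed subsets. Then for every $\epsilon>0$ there is a proper Zariski closed subset $Z\subset X$ such that every $P\in X(k)\setminus Z$ satisfies
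\begin{equation*}
\sum_{v\in S}\sum_{i=1}^q c_{i,v}\epsilon_{Y_{i,v}}(A)\lambda_{Y_{i,v},v}(P)<\big(\Delta(n+1)+\epsilon\big)h_A(P).
\end{equation*}
\end{theorem}

Theorem \ref{main} contains the main theorem of \cite{HL21} and Quang's inequality in terms of distributive constants \cite{Quang22}. Apart from the linearity of the exceptional set, it also contains the inequality of Ru and Wong \cite{RW91} for hyperplanes with Nochka weights.

The purpose of this note is to give a short proof of Theorem \ref{main} in which the only approximation theorem used is the Subspace Theorem for hyperplanes. In particular, we assume neither Theorem \ref{EF} nor any result of \cite{HL21} or \cite{HL23}. The same proof gives the counterpart for holomorphic curves.

\begin{theorem}[Heier-Levin {\cite[Theorem 1.8]{HL23}}]\label{Nev}
Let $A$ be an ample Cartier divisor on an $n$-dimensional complex projective variety $X$, and let $Y_1,\ldots,Y_q\subset X$ be closed subschemes with real weights $c_1,\ldots,c_q\geq 0$. Fix $\Delta\geq 0$, and call $J\subset\{1,\ldots,q\}$ admissible if $\sum_{i\in J,\, W\subset\Supp Y_i}c_i\leq\Delta\codim W$ for all nonempty closed $W\subset X$. If $f:\CC\to X$ is holomorphic with Zariski dense image and $\epsilon>0$, then
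\begin{equation*}
\int_0^{2\pi}\max_{J\text{ admissible}}\sum_{i\in J}c_i\epsilon_{Y_i}(A)\lambda_{Y_i}(f(re^{\sqrt{-1}\theta}))\frac{d\theta}{2\pi}\leq\big(\Delta(n+1)+\epsilon\big)T_{f,A}(r)
\end{equation*}
for all $r>0$ outside a set of finite Lebesgue measure.
\end{theorem}

After a standard passage from Seshadri constants to sections of a multiple $L$ of $A$, the proof has two steps. First, we order the subschemes by their closeness to $P$, lay their weights end to end on a half-line, and choose one section of $L$ at each of the marks $0,\Delta,\ldots,n\Delta$. The definition of $\Delta$ is exactly what allows these sections to be chosen without a common zero, and a Riemann sum compares their local heights with the weighted sum. This step is a streamlined, weighted form of Quang's method of generic linear combinations \cite{Quang19,QuangPacific,Quang22}.

Second, we prove Theorem \ref{EF} in half a page. The $n+1$ sections define a finite map $X\to\PP^n$. Multiplying the monomials in these sections by a basis of $k(X)$ over $k(\PP^n)$ gives all but a negligible part of a basis of sections of a high multiple of $L$, and the remaining part may be chosen arbitrarily. This is the main simplification. The closest argument we know is that of Ru and Wang \cite[Proposition 3.5]{RWbir}, who treat $X=\PP^n$ using the Cohen-Macaulay property of the polynomial ring.

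Section \ref{prelim} fixes notation and states the facts that we quote. Section \ref{proof} contains the proofs of Theorems \ref{EF} and \ref{main}. In Section \ref{relations} we compare the argument with earlier ones and identify what it borrows from them, and Section \ref{curves} treats holomorphic curves.

\section{Definitions and preliminaries}\label{prelim}

Throughout, $X$ is a projective variety of dimension $n\geq 1$. It is reduced and irreducible, but need not be normal. Until Section \ref{curves}, all objects are defined over the number field $k$. We write $\codim W=n-\dim W$. As is implicit in their statements, the subschemes in Theorems \ref{main} and \ref{Nev} are neither empty nor all of $X$, since otherwise the Seshadri constant or the local height would be infinite.

\subsection{Local height functions}

For closed subschemes $Y,Y'\subset X$ and a positive integer $a$, the subschemes $Y\cap Y'$, $Y+Y'$ and $aY$ are those with ideal sheaves $\II_Y+\II_{Y'}$, $\II_Y\II_{Y'}$ and $\II_Y^a$. The local heights $\lambda_{Y,v}:X(k)\setminus Y\to\mathbb{R}$ of Silverman \cite[Section 2]{Sil} are defined up to bounded functions, and up to bounded functions they satisfy
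\begin{equation}\label{rules}
\begin{aligned}
\lambda_{\emptyset,v}&=0, &\qquad \lambda_{Y\cap Y',v}&=\min\{\lambda_{Y,v},\lambda_{Y',v}\},\\
\lambda_{Y+Y',v}&=\lambda_{Y,v}+\lambda_{Y',v}, & \lambda_{Y,v}&\leq\lambda_{Y',v}\quad\text{if }Y\subset Y'.
\end{aligned}
\end{equation}
We may therefore take all local heights to be nonnegative, and $\lambda_{\emptyset,v}$ to be zero. For a nonzero section $s$ of a line bundle, $\lambda_{s,v}$ denotes the local height of its divisor of zeros. Inequalities between local heights are asserted away from the subschemes involved, and $O(1)$ may depend on everything except the point $P$.

\subsection{Global heights and the Subspace Theorem}

The height $h_A$ is normalized compatibly with the local heights. We have $h_{NA}=Nh_A+O(1)$, and for ample $A$ only finitely many points of $X(k)$ have height below a given bound (Northcott's theorem).

\begin{theorem}[Schmidt, Schlickewei]\label{SST}
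Let $M$ be a very ample divisor on $X$, and for every $v\in S$ let $\BB_v$ be a basis of $H^0(X,M)$. Then
\begin{equation*}
\sum_{v\in S}\sum_{s\in\BB_v}\lambda_{s,v}(P)\leq\big(h^0(X,M)+1\big)h_M(P)+O(1)
\end{equation*}
for all $P\in X(k)$ outside a proper Zariski closed subset of $X$.
\end{theorem}

This is the Subspace Theorem for hyperplanes \cite[Theorem 7.2.2]{BG}, with $\epsilon=1$, restricted to the image of $X$ in $\PP^{h^0(X,M)-1}$. The image lies in no hyperplane, so the finitely many exceptional hyperplanes meet it in a proper closed subset.

\subsection{Seshadri constants}

\begin{definition}
Let $A$ be ample, and let $\pi:\tilde X\to X$ be the blowing-up along a closed subscheme $Y\neq\emptyset,X$. Write $\II_Y\cdot\O_{\tilde X}=\O_{\tilde X}(-E)$. The {\it Seshadri constant} $\epsilon_Y(A)$ is the supremum of the rational numbers $\gamma\geq0$ for which $\pi^*A-\gamma E$ is nef.
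\end{definition}

We use two textbook facts about blowing-up. The divisor $\pi^*A-\gamma E$ is ample for all small rational $\gamma>0$ \cite[Ex.~II.7.14(b)]{Har}, so that $\epsilon_Y(A)>0$. Moreover, $\pi_*\O_{\tilde X}(-aE)=\II_Y^a$ for all large integers $a$ \cite[Lemma 5.4.24]{Laz}.

\subsection{A standard lemma}

Let us say that a divisor $L$ {\it cuts out} $Y$ if the sections in $H^0(X,\II_Y(L))$ have no common zero outside $\Supp Y$. The next lemma is well known (see \cite{CEL} and \cite[Section 3]{HL21}).

\begin{lemma}\label{cut}
If $\gamma$ is rational and $0<\gamma<\epsilon_Y(A)$, then $NA$ cuts out $(N\gamma)Y$ for all sufficiently divisible positive integers $N$.
\end{lemma}

\begin{proof}
The class $\pi^*A-\gamma E$ lies strictly between an ample class and a nef class, so it is ample. For sufficiently divisible $N$, the divisor $N\pi^*A-N\gamma E$ is therefore base point free, and by the projection formula its space of sections is $H^0(X,\II_Y^{N\gamma}(NA))$. The lemma follows because $\pi$ is an isomorphism over $X\setminus\Supp Y$.
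\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We first replace a weighted family of subschemes by $n+1$ sections.

\begin{lemma}\label{select}
Let $L$ be a very ample divisor which cuts out each of the closed subschemes $Y_1,\ldots,Y_q\subsetneq X$. Let $c_1,\ldots,c_q,\Delta\geq0$ be real numbers such that
\begin{equation}\label{hyp}
\sum_{\substack{i\\ W\subset\Supp Y_i}}c_i\leq\Delta\codim W
\end{equation}
for every nonempty closed $W\subset X$. Then there are nonzero sections $s_0,\ldots,s_n\in H^0(X,L)$ with no common zero such that, for any place $v$,
\begin{equation*}
\sum_{i=1}^qc_i\lambda_{Y_i,v}(P)\leq\Delta\sum_{j=0}^n\lambda_{s_j,v}(P)+O(1)
\end{equation*}
whenever $\lambda_{Y_1,v}(P)\geq\cdots\geq\lambda_{Y_q,v}(P)$.
\end{lemma}

\begin{proof}
Append $Y_{q+1}=\emptyset$ with weight $c_{q+1}=\infty$. It is cut out by $L$, and it does not affect \eqref{hyp}. For $t\geq0$, let $i(t)$ be the least index $i$ with $c_1+\cdots+c_i>t$. For $0\leq j\leq n$, let $V_j\subset H^0(X,L)$ be the space of sections vanishing on the scheme $Y_1\cap\cdots\cap Y_{i(j\Delta)}$.

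We choose $s_j\in V_j$ successively. Suppose that $X_j=\{s_0=\cdots=s_{j-1}=0\}$ is nonempty of pure codimension $j$, as is the case for $X_0=X$, and let $W$ be an irreducible component of $X_j$. By \eqref{hyp}, the subschemes containing $W$ have total weight at most $j\Delta$, so some $Y_i$ with $i\leq i(j\Delta)$ does not contain $W$. Since $L$ cuts out $Y_i$, some section in $H^0(X,\II_{Y_i}(L))\subset V_j$ does not vanish identically on $W$. A vector space over an infinite field is not a finite union of proper subspaces, so we can choose $s_j\in V_j$ vanishing identically on no component of $X_j$. The hyperplane section $X_{j+1}$ of $X_j$ is then nonempty of pure codimension $j+1$ if $j<n$, and empty if $j=n$. Thus $s_0,\ldots,s_n$ have no common zero.

Now let $P$ be as in the statement, and put $g(t)=\lambda_{Y_{i(t)},v}(P)$. This step function is nonnegative and nonincreasing, and its $i$-th step has length $c_i$. Since $s_j\in V_j$, the rules \eqref{rules} give
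\begin{equation*}
g(j\Delta)=\min_{i\leq i(j\Delta)}\lambda_{Y_i,v}(P)\leq\lambda_{s_j,v}(P)+O(1),\qquad 0\leq j\leq n.
\end{equation*}
In particular $g(n\Delta)\leq\min_j\lambda_{s_j,v}(P)+O(1)=O(1)$, as the $s_j$ have no common zero. With $C=c_1+\cdots+c_q$, we conclude that
\begin{align*}
\sum_{i=1}^qc_i\lambda_{Y_i,v}(P)=\int_0^Cg(t)\,dt
&\leq\Delta\sum_{j=0}^{n-1}g(j\Delta)+Cg(n\Delta)\\
&\leq\Delta\sum_{j=0}^{n}\lambda_{s_j,v}(P)+O(1).\qedhere
\end{align*}
\end{proof}

Next we bound the local heights of such sections.

\begin{proof}[Proof of Theorem \ref{EF}]
Let $d=(L^n)$ be the degree of $X$ with respect to $L$, so that $h^0(X,mL)=dm^n/n!+O(m^{n-1})$.

Fix $v\in S$ and write $s_j=s_{j,v}$. The morphism $\phi=(s_0:\cdots:s_n):X\to\PP^n$ pulls $\O(1)$ back to the ample sheaf $\O_X(L)$. Hence it is finite and surjective, and its degree is $d$ by the projection formula. Choose a basis of $k(X)$ over $k(\PP^n)$ and write it with a common denominator as $u_1/u,\ldots,u_d/u$, where $u,u_1,\ldots,u_d\in H^0(X,eL)$. Since $e$ can be increased at will, we take the same $e$ for all $v$.

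For $m\geq 1$, consider the following sections of $(m+e)L$:
\begin{equation}\label{monomials}
u_l\,s_0^{b_0}\cdots s_n^{b_n},\qquad 1\leq l\leq d,\quad b_j\geq0,\quad b_0+\cdots+b_n=m.
\end{equation}
They are linearly independent over $k$. Indeed, a relation among them has the form $\sum_lu_lF_l(s_0,\ldots,s_n)=0$ with forms $F_l$ of degree $m$. Division by $us_0^m$ turns it into a $k(\PP^n)$-linear relation among the $u_l/u$, so all $F_l$ are zero.

Extend \eqref{monomials} in any way to a basis $\BB_v$ of $H^0(X,(m+e)L)$. By symmetry, the exponents of a given $s_j$ in the list \eqref{monomials} add up to
\begin{equation*}
\mu_m=d\binom{m+n}{n}\frac{m}{n+1}.
\end{equation*}
Local heights are additive and nonnegative, and therefore
\begin{equation}\label{basis}
\mu_m\sum_{j=0}^n\lambda_{s_{j,v},v}(P)\leq\sum_{s\in\BB_v}\lambda_{s,v}(P)+O(1).
\end{equation}
Summing over $v\in S$ and applying Theorem \ref{SST} with $M=(m+e)L$, we find that outside a proper closed subset,
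\begin{equation}\label{ratio}
\sum_{v\in S}\sum_{j=0}^n\lambda_{s_{j,v},v}(P)\leq\frac{\big(h^0(X,(m+e)L)+1\big)(m+e)}{\mu_m}\,h_L(P)+O(1).
\end{equation}
As $m\to\infty$, the numerator is asymptotic to $dm^{n+1}/n!$ and the denominator to $dm^{n+1}/(n+1)!$. It remains to fix $m$ so large that the fraction is at most $n+1+\delta$.
\end{proof}

The main theorem follows by putting the two steps together.

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\delta\in(0,1)$ with
\begin{equation}\label{delta}
\frac{\Delta(n+1+\delta)}{1-\delta}<\Delta(n+1)+\epsilon,
\end{equation}
and rational numbers $\gamma_{i,v}$ with $(1-\delta)\epsilon_{Y_{i,v}}(A)\leq\gamma_{i,v}<\epsilon_{Y_{i,v}}(A)$. By Lemma \ref{cut}, there is an $N$ such that $L=NA$ is very ample and cuts out every $Y'_{i,v}=(N\gamma_{i,v})Y_{i,v}$. The supports have not changed, so for each $v$ the $Y'_{i,v}$ with weights $c_{i,v}$ satisfy \eqref{hyp}. (For $W=X$, both sides of \eqref{hyp} are zero.)

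Divide the points of $X(k)$ outside the $Y_{i,v}$ into finitely many classes, according to the ordering of the numbers $\lambda_{Y'_{1,v},v}(P),\ldots,\lambda_{Y'_{q,v},v}(P)$ at each $v\in S$. It suffices to treat one class. For this class and each $v$, Lemma \ref{select} provides sections $s_{0,v},\ldots,s_{n,v}$, to which Theorem \ref{EF} applies. For $P$ in the class and outside a proper closed subset, we get
\begin{align*}
(1-\delta)N\sum_{v\in S}\sum_{i=1}^qc_{i,v}\epsilon_{Y_{i,v}}(A)\lambda_{Y_{i,v},v}(P)
&\leq\sum_{v\in S}\sum_{i=1}^qc_{i,v}\lambda_{Y'_{i,v},v}(P)+O(1)\\
&\leq\Delta\sum_{v\in S}\sum_{j=0}^n\lambda_{s_{j,v},v}(P)+O(1)\\
&\leq\Delta(n+1+\delta)Nh_A(P)+O(1).
\end{align*}
By \eqref{delta}, this gives the required strict inequality as soon as $h_A(P)$ is large enough. The remaining points are finite in number, and we add them to $Z$.
\end{proof}

\section{Relations to the work of Heier-Levin, Quang, and Ru-Wang}\label{relations}

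The original proof of Theorem \ref{main} has three layers. The first is Theorem \ref{EF}, which Evertse and Ferretti prove by estimating Chow weights from below and comparing them with Hilbert weights \cite{EF02,EF08}. The second is the general position theorem of \cite{HL21}, for which divisors in general position are constructed on a series of blowing-ups. The third is the reduction in \cite[Section 3]{HL23}, which nearly equalizes the Seshadri constants, applies a lower bound for Seshadri constants of intersections \cite[Example 5.4.11]{Laz}, and uses a generalized Chebyshev inequality. In the present proof, the list \eqref{monomials} replaces the first layer. Of the second we keep Lemma \ref{cut} and the idea of choosing general sections. Since Lemma \ref{select} makes that choice directly from the weights, the third layer is not needed.

Ordering divisors by their closeness to $P$, and then taking general linear combinations of initial segments, is Quang's technique \cite{Quang19,QuangPacific}. In \cite{Quang22} he combines it with the method of \cite{HL21}, which rests on Theorem \ref{EF}, to treat the case $c_{i,v}=1$, with $\max\{1,\Delta\}$ in place of $\Delta$. He ends the segments where the dimension of the intersection drops, and then needs a separate inequality to compare their lengths \cite[Section 3]{Quang22}. Ru and Wang make the same choice of segments and carry out the comparison by integrating over level sets \cite[Lemma 3.4 and Theorem 3.6]{RWbir}. Lemma \ref{select} is a variant of these arguments. It ends the segments at equal increments of weight, so the dimensions of the intersections of the $Y_i$ need not be tracked.

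The plan of applying the Subspace Theorem to bases whose product is highly divisible by the given sections goes back to Corvaja and Zannier \cite{CZ} and Evertse and Ferretti \cite{EF02}; see also Ru \cite{Ru04} for holomorphic curves. For $X=\PP^n$, Ru and Wang \cite[Proposition 3.5]{RWbir} carry it out with sections of the shape \eqref{monomials} and the same count by symmetry. They obtain an exact basis because the polynomial ring is Cohen-Macaulay, hence free over $\CC[s_0,\ldots,s_n]$. The coordinate ring of a general $X$ need not be free over this subring. For general $X$, Dethloff and Tan \cite{DT} use a filtration of the coordinate ring. Ru and Wang \cite[Lemma 2.1 and Corollary 2.2]{RWNC} prove a lower bound for Hilbert weights which offers another route to Theorem \ref{main}. Its proof uses term orders, the finiteness of the set of initial ideals, and a partition of the standard monomials into families. The observation behind \eqref{monomials} is that freeness at the generic point is enough, and there it holds because $k(\PP^n)$ is a field.

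The longer methods do yield more in other directions. Evertse and Ferretti bound the number and the degrees of the exceptional subvarieties, and the finer estimate of \cite{RWNC} leads to the sharp coefficient $2m-n+1$ for divisors in $m$-subgeneral position. Neither result is part of Theorem \ref{main}, and we do not reprove them.

\section{Holomorphic curves}\label{curves}

Over $\CC$, the Weil functions $\lambda_Y$ of closed subschemes obey the rules \eqref{rules} (see \cite{Yam}). Lemmas \ref{cut} and \ref{select} and inequality \eqref{basis} use only these rules and geometry over an infinite field, so they hold on $X(\CC)$ with the same proofs. The substitute for Theorem \ref{SST} is the general form of Cartan's Second Main Theorem \cite{Ru97,Voj}: if $M$ is very ample, $\BB$ runs over finitely many bases of $H^0(X,M)$, and $f:\CC\to X$ has Zariski dense image, then
\begin{equation}\label{Cartan}
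\int_0^{2\pi}\max_{\BB}\sum_{s\in\BB}\lambda_s(f(re^{\sqrt{-1}\theta}))\frac{d\theta}{2\pi}\leq\big(h^0(X,M)+1\big)T_{f,M}(r)+O(1)
\end{equation}
for all $r$ outside a set of finite measure.

\begin{proof}[Proof of Theorem \ref{Nev}]
Choose $\delta$, $N$, $L=NA$ and the subschemes $Y_i'$ as in the proof of Theorem \ref{main}. Apply Lemma \ref{select} to $(Y'_i)_{i\in J}$ for every admissible $J$ and every ordering of $J$. This gives finitely many tuples $(s_0,\ldots,s_n)$. Attach to each a basis $\BB$ as in the proof of Theorem \ref{EF}, with a common $e$, and with $m$ so large that the fraction in \eqref{ratio} is at most $n+1+\delta$. By Lemma \ref{select} and \eqref{basis},
\begin{equation*}
(1-\delta)N\max_{J\text{ admissible}}\sum_{i\in J}c_i\epsilon_{Y_i}(A)\lambda_{Y_i}\leq\frac{\Delta}{\mu_m}\max_{\BB}\sum_{s\in\BB}\lambda_s+O(1).
\end{equation*}
Compose with $f$ and average over the circle $|z|=r$. By \eqref{Cartan}, the average of the right-hand side is at most $\Delta(n+1+\delta)NT_{f,A}(r)+O(1)$ for $r$ outside a set of finite measure. Since $T_{f,A}(r)\to\infty$, the theorem follows from \eqref{delta}.
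\end{proof}

\end{document}
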